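\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\h}{\mathcal{H}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hd}{\mathtt{H}^{\downarrow}}
\newcommand{\Pk}{\mathtt{P}^{\dagger}}
\allowdisplaybreaks

\title{Williams' path decomposition for\\ self-similar Hunt processes in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
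Kyprianou, Motala and Rivero \cite{KMR} decomposed a self-similar Markov process in $\R^d$ at its point of closest reach to the origin, assuming duality, positive recurrence, downward regularity and absolute continuity for the underlying Markov additive process. We prove the decomposition with none of these hypotheses, for every self-similar Hunt process, on the event that a point of closest reach exists. The main step is a boundary limit theorem. The process conditioned to avoid a ball converges weakly as its starting point moves radially to the boundary, in almost every direction for the law of the point of closest reach, and the limit is the law of the post-minimum process. The pre-minimum process is always Markov given the point of closest reach. We determine when its law is locally absolutely continuous, and show that it is a Doob transform as soon as the original process has a reference measure. Examples show that exceptional directions do occur and that the Doob transform may fail to exist.

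\medskip
\noindent{\bf Key words:} Self-similar Markov processes, path decompositions, conditioned processes, Doob transforms.\\
\noindent{\bf Mathematics Subject Classification:} 60G18, 60J25, 60J45.
\end{abstract}

\section{Introduction}

This article concerns the two pieces into which the path of a self-similar Markov process (ssMp) is cut at the moment when it is nearest to the origin.

\smallskip

The model for such results is due to Williams \cite{Williams}. Given its minimum, a Brownian motion with positive drift consists of two independent diffusions, one conditioned to descend to that level and one conditioned to stay above it. Millar \cite{Millar} proved that part of this picture is general. After the last time at which a continuous function of a strong Markov process is minimal, the process is Markov, and it is independent of the past given its position at that time and the value of the minimum. The identification of the two pieces as conditioned processes has relied on further structure. For L\'evy processes it was carried out by Chaumont \cite{Chaumont96}, Duquesne \cite{Duquesne} and Chaumont and Doney \cite{CD}; the last paper proves that the process conditioned to stay positive converges to the post-minimum process as its starting point tends to zero. Positive ssMps are treated in \cite{CR}, Markov additive processes with finitely many phases in \cite{Ivanovs}, and extrema of harmonic functions of Markov chains in \cite{KM}. The two conditionings for isotropic stable processes are constructed in \cite{KPS}.

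\smallskip

For ssMps in $\R^d$, the most general result known to us is Theorem 2 of Kyprianou, Motala and Rivero \cite{KMR}. Its hypotheses concern the Markov additive process (MAP) $(\xi,\Theta)$ in the Lamperti--Kiu representation, which writes the ssMp as a time change of $\e^{\xi}\Theta$. In the numbering of that paper they are: (1) path regularity and an invariant probability for $\Theta$; (2) the existence of a dual MAP; (3) downward regularity of $\xi$; (4) drift of $\xi$ to $+\infty$, and positive recurrence of $\Theta$ with full support; (5) a stationary dual ladder process with finite mean ladder time; (6) absolutely continuous potentials for the MAP and its dual; (8) a continuous density for the descending ladder potential. The post-minimum law is defined there through an excursion measure.

\smallskip

We keep only the path regularity. We show that, given that the point of closest reach is $z$, the two pieces are independent; the first is the process conditioned to come closest to the origin at $z$, and the second is the process issued from $z$ and conditioned never to enter the open ball of radius $\norm z$. Both laws are limits of conditionings on events of positive probability. For the second law, the existence of this limit appears to be new even under all the hypotheses of \cite{KMR}, and it is the main point of the paper. For the first, we show that either one of the hypotheses (6) and (8) alone gives a Doob transform, and that the transform may fail to exist without them.

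\section{Main assumptions}

\subsection{Self-similar Markov processes}

Let $\s$ be a locally compact subset of $\mathbb S^{d-1}$, $d\ge1$, let $\h=\{r\theta:r>0,\ \theta\in\s\}$, and put $\arg x=x/\norm x$. Let $\h_\partial=\h\cup\{\partial\}$ be the one-point compactification of $\h$. By convention $\norm\partial=\infty$ and $c\partial=\partial$ for $c>0$.

A process may leave its minimum by a jump, so we need paths that can jump at time zero. Let $\D$ be the set of c\`adl\`ag maps $w:[-1,\infty)\to\h_\partial$ that are constant on $[-1,0)$; the constant is $w(0-)$. This is a closed subset of the Skorokhod space over $[-1,\infty)$, and hence a Polish space. All weak limits are taken in $\D$. If the limit has no jump at zero, they hold also in the usual Skorokhod space over $[0,\infty)$. We write $X$ for the coordinate process, $\F^0_t=\sigma(X_s,s\le t)$ and $\zeta=\inf\{t\ge0:X_t=\partial\}$. Shifts and dilations are given, for $t\geq 0$, by
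\[
\tau_sw(t)=w(s+t),\quad \tau_sw(0-)=w(s);\qquad
\sigma_cw(t)=cw(c^{-\alpha}t),\quad \sigma_cw(0-)=cw(0-),
\]
where $\alpha>0$ is fixed. The map $(c,w)\mapsto\sigma_cw$ is jointly continuous. The following is our only standing assumption.

\begin{assumption}\label{ass}
The family $(\P_x,x\in\h_\partial)$ is a self-similar Hunt process. That is, $x\mapsto\P_x$ is a Borel kernel, $\P_x(X_{0-}=X_0=x)=1$, the point $\partial$ is a trap, $X$ is strong Markov and quasi-left continuous in the usual augmentation $(\F_t)$ of $(\F^0_t)$, and the image of $\P_x$ under $\sigma_c$ is $\P_{cx}$.
\end{assumption}

Quasi-left continuity means that $X_{T_n}\to X_T$ almost surely on $\{T<\infty\}$ whenever stopping times $T_n$ increase to $T$. It implies that, almost surely, $X_{t-}\in\h$ for all $t<\zeta$; we discard the other paths. See \cite{BG} for background.

\subsection{The point of closest reach}

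Put $I_t=\inf_{0\le s\le t}\norm{X_s}$, $I=\inf_{s\ge0}\norm{X_s}$ and
\[
g=\inf\{t\ge0:\norm{X_{t-}}\wedge\norm{X_t}=I\},\qquad\inf\emptyset=\infty .
\]
If $g<\infty$, this infimum is attained, by right continuity, and $g\le\zeta$. We then define the \emph{point of closest reach} by
\[
X^*=X_{g-}\ \text{ if }\norm{X_{g-}}=I,\qquad X^*=X_g\ \text{ otherwise.}
\]
If $g=\infty$, put $X^*=\partial$. For $t<\zeta$, the infimum $I_t$ is attained by a value or a left limit of the path on $[0,t]$. Therefore
\begin{equation}\label{eq:g}
I=\norm{X^*}>0\quad\text{and}\quad\{t\ge0:I_t>I\}=[0,g)\qquad\text{on }\{g<\infty\}.
\end{equation}
On $\{g<\infty\}$, the \emph{pre-minimum process} $X^\downarrow$ equals $X$ before time $g$ and $\partial$ from then on. The \emph{post-minimum process} is given by $X^\uparrow_{0-}=X^*$ and $X^\uparrow_t=X_{g+t}$, $t\ge0$. Thus $X^\downarrow$ has lifetime $g$, and $X$ is the concatenation of $X^\downarrow$ and $X^\uparrow$. Define
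\[
K(x,B)=\P_x(X^*\in B),\qquad K^\circ(x,B)=\P_x(X^*\in B,\ g>0),\qquad B\subset\h\text{ Borel}.
\]
The measure $K(x,\cdot)$ has mass $\P_x(g<\infty)$, which is one if $\norm{X_t}\to\infty$ as $t\uparrow\zeta$ almost surely. It consists of a possible atom at $x$ and of $K^\circ(x,\cdot)$, which is its restriction to $\{\norm z<\norm x\}$. Finally, put
\[
p(z)=\P_z(I=\norm z),\qquad z\in\h.
\]
Downward regularity, as assumed in \cite{KMR}, implies $p\equiv0$.

\subsection{Absolute continuity conditions}

The following conditions are used only for the Doob transform in Theorem \ref{thm:down}(iii).
\begin{itemize}
\item[(R)] There is a $\sigma$-finite measure $\lambda$ on $\h$ such that $\int_0^\infty\P_x(X_t\in\cdot)\,\dd t\ll\lambda$ on $\h$ for all $x\in\h$.
\item[(D)] There is a $\sigma$-finite measure $\nu$ on $\h$ such that $K^\circ(x,\cdot)\ll\nu$ for all $x\in\h$.
\end{itemize}
Condition (R) says that $X$ has a reference measure. It follows from the half of hypothesis (6) of \cite{KMR} that does not involve the dual. Condition (D) follows from hypothesis (8), without the continuity.

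\section{Main results}

We start with the process conditioned on its point of closest reach. Write
\[
\Pk_tf(x)=\E_x[f(X_t);\ I_t>1,\ t<\zeta],\qquad x\in\h,\ \norm x>1 .
\]
This is a semigroup. A function $f\ge0$ is \emph{supermedian} if $\Pk_tf\le f$ for all $t$, and \emph{excessive} if moreover $\Pk_tf\uparrow f$ as $t\downarrow0$.

\begin{theorem}\label{thm:down}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[\rm(i)] For every $x\in\h$ and $K(x,\cdot)$-almost every $z$, the weak limit
\begin{equation}\label{eq:down}
\P^{\downarrow,z}_x=\lim_{\varepsilon\downarrow0}\P_x\big(X^\downarrow\in\cdot\ \big|\ \norm{X^*-z}\le\varepsilon\big)
\end{equation}
exists, and it is a version of the law of $X^\downarrow$ given $X^*=z$. These laws are Markovian: for every stopping time $T$, on $\{T<g<\infty\}$, the $\P_x$-conditional law of $\tau_TX^\downarrow$ given $\F_T\vee\sigma(X^*)$ is $\P^{\downarrow,X^*}_{X_T}$.

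\item[\rm(ii)] Fix $x\in\h$ and $t>0$. Then $\P^{\downarrow,z}_x(\,\cdot\,,t<\zeta)\ll\P_x$ on $\F^0_t$ for $K(x,\cdot)$-almost every $z$ if and only if, $\P_x$-almost surely, $\one_{\{\norm z<I_t\}}K(X_t,\dd z)\ll K(x,\dd z)$.

\item[\rm(iii)] Condition {\rm(R)} implies {\rm(D)}. Under {\rm(D)}, there are a finite measure $\Xi$ on $\s$ and a Borel function $\Hd(x;\theta)$, excessive in $x$ for every $\theta\in\s$, with the following properties. Let $m$ be the image of $\dd y\,\Xi(\dd\theta)$ under $(y,\theta)\mapsto\e^y\theta$, and let $h_z(x)=\Hd(x/\norm z;\arg z)$. For every $x\in\h$,
\begin{equation}\label{eq:density}
K^\circ(x,\dd z)=\one_{\{\norm z<\norm x\}}h_z(x)\,m(\dd z).
\end{equation}
For $K^\circ(x,\cdot)$-almost every $z$, simultaneously for all $(\F^0_{t+})$-stopping times $T$ and all $A\in\F^0_{T+}$,
\begin{equation}\label{eq:doob}
\P^{\downarrow,z}_x(A,\ T<\zeta)=\frac{1}{h_z(x)}\,\E_x\big[h_z(X_T);\ A,\ I_T>\norm z,\ T<\zeta\big].
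\end{equation}
In particular, $X$ is strong Markov under $\P^{\downarrow,z}_x$ for such $z$.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are soft. The limit in (i) comes from Besicovitch's differentiation theorem, and (ii) is a version of Jacod's condition for initial enlargement of a filtration \cite{Jacod}. Part (iii) replaces the duality arguments of \cite{KMR}. For L\'evy processes, the implication from (R) to (D) and the existence of an excessive density are known from \cite{Silverstein,CR,Chaumont13}.

\smallskip

We turn to the second conditioning. Whenever $\P_x(I\ge r)>0$, write
\[
\P^{\uparrow,r}_x=\P_x(\,\cdot\mid I\ge r).
\]
For fixed $r$ this is a Markov family, the Doob transform by $x\mapsto\P_x(I\ge r)$ of the process killed on entering the open ball of radius $r$. The difficulty is to start it on the boundary of the ball. Let $\h^\uparrow$ be the set of $z\in\h$ such that $\P_z(I\ge r)>0$ for all $r<\norm z$ and the weak limit
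\begin{equation}\label{eq:up}
\P^\uparrow_z=\lim_{r\uparrow\norm z}\P_z(\,\cdot\mid I\ge r)
\end{equation}
exists. If $p(z)>0$, then clearly $z\in\h^\uparrow$ and $\P^\uparrow_z=\P_z(\,\cdot\mid I=\norm z)$.

\begin{theorem}\label{thm:up}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item[\rm(i)] The set $\h^\uparrow$ is a Borel cone, and $K(x,\h\setminus\h^\uparrow)=0$ for every $x\in\h$. The kernel $z\mapsto\P^\uparrow_z$ is Borel, the image of $\P^\uparrow_z$ under $\sigma_c$ is $\P^\uparrow_{cz}$, and
\begin{equation}\label{eq:radial}
\P^\uparrow_z=\lim_{c\downarrow1}\P_{cz}\big(\,\cdot\ \big|\ I\ge\norm z\big),\qquad z\in\h^\uparrow .
\end{equation}
\item[\rm(ii)] For every $x\in\h$ and $K(x,\cdot)$-almost every $z$, the following holds under $\P^\uparrow_z$. Almost surely $X_{0-}=z$ and $I\ge\norm z$, and for every $t>0$ the conditional law of $\tau_tX$ given $\F^0_t$ is $\P^{\uparrow,\norm z}_{X_t}$.
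\end{itemize}
\end{theorem}

\begin{theorem}[Williams' path decomposition]\label{thm:W}
Suppose that Assumption \ref{ass} holds and let $x\in\h$. For all bounded Borel $f:\h\to\R$ and $\Psi,\Phi:\D\to\R$,
\begin{equation}\label{eq:W}
\E_x\big[f(X^*)\Psi(X^\downarrow)\Phi(X^\uparrow);\ g<\infty\big]
=\int_\h K(x,\dd z)\,f(z)\,\E^{\downarrow,z}_x[\Psi]\,\E^\uparrow_z[\Phi].
\end{equation}
Thus, if $g<\infty$ almost surely, a path with law $\P_x$ is obtained by sampling $z$ from $K(x,\cdot)$ and concatenating independent paths with laws $\P^{\downarrow,z}_x$ and $\P^\uparrow_z$. Moreover, almost surely on $\{g<\infty\}$:
\begin{itemize}
\item[\rm(a)] if $p(X^*)>0$, then $X^*=X_g$;
\item[\rm(b)] if $p(X^*)=0$, then $g>0$ and $X^*=X_{g-}$, so that $X^\downarrow$ approaches $X^*$ continuously;
\item[\rm(c)] if $p\equiv0$, then $g$ is the only time $t\geq 0$ with $\norm{X_{t-}}\wedge\norm{X_t}=I$.
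\end{itemize}
\end{theorem}

\begin{remark}
Under the hypotheses of \cite[Theorem 2]{KMR}, Assumption \ref{ass} and (D) hold, $g<\infty$ almost surely and $p\equiv0$. By (c), our first time of the minimum is also the last one, which is the time used there. The last exit formula, applied as in \cite[Sections 2.5 and 5]{KMR}, expresses $K$ through the ladder potential, and the law of $X^\uparrow$ given $X^*$ through the excursion measure. So Theorems \ref{thm:down}(iii) and \ref{thm:W} recover that theorem, with an excessive version of the ladder density, and show in addition that its post-minimum law is the limit \eqref{eq:radial}. Theorem 1 of \cite{KMR} states a limiting conditioning at every target point. We assert \eqref{eq:down} only at almost every point, which is all that the decomposition involves.
\end{remark}

\begin{remark}
Apart from the assertions about dilations, the proofs of Theorems \ref{thm:up} and \ref{thm:W} use neither scaling nor Euclidean geometry. They apply to any Hunt process on a locally compact separable metric space, with any positive continuous function in place of the norm, if $\P_x^{\downarrow,z}$ is read as a regular conditional law. Take a MAP that is a Hunt process, and the function $\e^\xi$. Translation invariance then replaces scaling, and the MAP issued from $(y,\theta)$ and conditioned on $\{\inf\xi\ge0\}$ converges weakly as $y\downarrow0$, for almost every $\theta$ under the law of the modulator at the minimum. This extends the convergence in \cite[Theorem 2]{CD} to arbitrary modulators when the ordinate drifts to $+\infty$. The oscillating case, which \cite{CD} also covers for L\'evy processes, is not addressed here.
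\end{remark}

Section \ref{sec:down} proves Theorem \ref{thm:down}, and Section \ref{sec:up} proves Theorems \ref{thm:up} and \ref{thm:W} together. Section \ref{sec:stable} applies the results to stable processes without isotropy. Section \ref{sec:counter} shows that \eqref{eq:doob} can fail without (D), and that the limit \eqref{eq:up} can fail in some directions.

\section{Calculations for the pre-minimum process}\label{sec:down}

We shall use twice the following standard facts; see \cite[Chapter 3]{EK}. The probability measures on $\D$ form a Polish space, and there is a sequence $(\Phi_i)$ of bounded continuous functions on $\D$ that determines weak convergence. Also, if probability measures $Q^\varepsilon_a$ are Borel in a parameter $a$ and right continuous in $\varepsilon>0$, then the set of $a$ for which $\lim_{\varepsilon\downarrow0}Q^\varepsilon_a$ exists is Borel, and the limit is Borel on it. Indeed, the limit exists exactly when the Cauchy criterion holds along the rationals.

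\subsection{The law of the point of closest reach}

\begin{lemma}\label{lem:basic}
Let $T$ be a stopping time and let $W(z)=W(\omega,z)\ge0$ be $\F_T\otimes\mathcal B(\h)$-measurable. Then
\begin{equation}\label{eq:basic}
\E_x[W(X^*);\ T<g<\infty]=\E_x\Big[\int_{\{\norm z<I_T\}}W(z)\,K^\circ(X_T,\dd z);\ T<\zeta\Big].
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:g}, for every $t\ge0$,
\begin{equation}\label{eq:shift}
\{t<g<\infty\}=\{\norm{X^*\circ\tau_t}<I_t\},
\end{equation}
and on this event $t<\zeta$, $X^*=X^*\circ\tau_t$ and $\tau_tX^\downarrow=X^\downarrow\circ\tau_t$. Apply the strong Markov property at $T$. The kernels $K$ and $K^\circ$ agree on the domain of integration because $I_T\le\norm{X_T}$.
\end{proof}

\begin{lemma}\label{lem:dom}
Condition {\rm(R)} implies {\rm(D)}. Under {\rm(D)}, there is a finite measure $\Xi$ on $\s$ such that $K^\circ(x,\cdot)\ll m$ for all $x\in\h$, with $m$ as in Theorem \ref{thm:down}.
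\end{lemma}

\begin{proof}
Assume (R). We may take $\lambda$ finite, and we put $\nu=\int\lambda(\dd y)K^\circ(y,\cdot)$. If $\nu(B)=0$, then $K^\circ(\cdot,B)$ vanishes $\lambda$-almost everywhere. By \eqref{eq:basic} and (R), for every $x$ and almost every $t>0$,
\[
\P_x(t<g,\ X^*\in B)\le\E_x[K^\circ(X_t,B);\ t<\zeta]=0 .
\]
Letting $t\downarrow0$ gives $K^\circ(x,B)=0$, which is (D).

Now assume (D), with $\nu$ finite, and let $\Xi$ be the image of $\nu$ under $\arg$. Fubini's theorem gives $m(B)=\int_\R\nu(\e^yB)\,\dd y$. If $m(B)=0$, then $\nu(cB)=0$ for some $c>0$. By scaling, $K^\circ(x,B)=K^\circ(cx,cB)=0$ for every $x$.
\end{proof}

\subsection{Excessivity of $\Hd$}

An arbitrary density of $K^\circ$ satisfies the supermedian inequality only outside null sets that depend on the starting point and on time. We avoid these sets by building the density from functions that are supermedian everywhere.

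\begin{proposition}\label{prop:H}
Assume {\rm(D)}. There is a Borel function $\Hd(x;\theta)$, excessive in $x$ for every $\theta$, such that \eqref{eq:density} holds for every $x\in\h$.
\end{proposition}

\begin{proof}
For Borel $\Omega\subset\s$, $j\ge1$ and $\norm x>1$, put
\[
b_j(x;\Omega)=j\,\P_x\big(\e^{-1/j}<\norm{X^*}\le1,\ \arg X^*\in\Omega\big).
\]
By \eqref{eq:shift} and the Markov property, $\Pk_tb_j(x;\Omega)$ is $j$ times the probability of the same event intersected with $\{I_t>1\}$. Hence $b_j(\cdot\,;\Omega)$ is supermedian. Take a refining sequence of finite Borel partitions of $\s$ that generates its Borel sets, and let $\Omega_n(\theta)$ be the cell of the $n$th partition that contains $\theta$. Define
\[
H_0(x;\theta)=\liminf_{n\to\infty}\ \liminf_{j\to\infty}\ \frac{b_j(x;\Omega_n(\theta))}{\Xi(\Omega_n(\theta))},
\]
a ratio with zero denominator being zero. This function is jointly Borel. By Fatou's lemma it is supermedian for every $\theta$. Therefore $\Pk_tH_0$ increases as $t\downarrow0$, and its limit
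\[
\Hd(x;\theta)=\lim_{t\downarrow0}\Pk_tH_0(x;\theta)
\]
is jointly Borel and, by monotone convergence, excessive for every $\theta$.

Fix $x\in\h$. By Lemma \ref{lem:dom}, $K^\circ(x,\cdot)$ has a density $\kappa(y,\theta)$ with respect to $\dd y\,\Xi(\dd\theta)$ in the coordinates $z=\e^y\theta$. By scaling, for $y<\log\norm x$,
\[
b_j(\e^{-y}x;\Omega)=j\int_{y-1/j}^y\int_\Omega\kappa(u,\theta)\,\Xi(\dd\theta)\,\dd u .
\]
By Lebesgue's differentiation theorem, for almost every $y$ this tends to $\int_\Omega\kappa(y,\theta)\Xi(\dd\theta)<\infty$ for each of the countably many cells $\Omega$. For such $y$, martingale convergence gives $H_0(\e^{-y}x;\theta)=\kappa(y,\theta)$ for $\Xi$-almost every $\theta$. So \eqref{eq:density} holds for every $x$ with $H_0$ in place of $\Hd$.

Insert this density in \eqref{eq:basic} with $T=t$, and use Fubini's theorem and scaling. We find that the measure $\P_x(t<g,\ X^*\in\cdot)$ has $m$-density
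\[
\E_x\big[H_0(\e^{-y}X_t;\theta);\ I_t>\e^y,\ t<\zeta\big]=\Pk_{t\e^{-\alpha y}}H_0(\e^{-y}x;\theta)
\]
at $z=\e^y\theta$, $y<\log\norm x$. As $t\downarrow0$, the measures increase to $K^\circ(x,\cdot)$ and the densities increase to $h_z(x)$. This proves \eqref{eq:density}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:down}}

(i) Let $Q(z,\cdot)$ be a regular conditional law of $X^\downarrow$ given $X^*=z$ under $\P_x$. Besicovitch's theorem \cite[Corollary 2.14]{Mattila} states that, for a finite Borel measure on $\R^d$, the averages of a bounded Borel function over closed balls centred at $z$ converge to its value at $z$, for almost every $z$. Apply it to $K(x,\cdot)$ and the functions $Q(\cdot,\Phi_i)$. It shows that the limit \eqref{eq:down} exists and equals $Q(z,\cdot)$ almost everywhere. We give $\P^{\downarrow,z}_x$ a fixed value where the limit is not defined. It is then Borel in $(x,z)$.

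For $A\in\F_T$ and Borel $f,\Psi\ge0$, the strong Markov property, \eqref{eq:shift} and then \eqref{eq:basic} give
\begin{align*}
\E_x\big[f(X^*)\Psi(\tau_TX^\downarrow);\ A,\ T<g<\infty\big]
&=\E_x\Big[\int_{\{\norm z<I_T\}}f(z)\E^{\downarrow,z}_{X_T}[\Psi]\,K^\circ(X_T,\dd z);\ A,\ T<\zeta\Big]\\
&=\E_x\big[f(X^*)\E^{\downarrow,X^*}_{X_T}[\Psi];\ A,\ T<g<\infty\big].
\end{align*}
This is the asserted Markov property.

\smallskip

(ii) By (i) and \eqref{eq:basic}, we have the equality of measures on $\F^0_t\otimes\mathcal B(\h)$
\begin{equation}\label{eq:two}
K(x,\dd z)\,\P^{\downarrow,z}_x(\dd\omega,\ t<\zeta)=\P_x(\dd\omega)\,\one_{\{\norm z<I_t(\omega)\}}K(X_t(\omega),\dd z),
\end{equation}
where $K(\partial,\cdot)=0$. Both $\sigma$-fields are countably generated. By uniqueness of disintegrations, each of the two conditions in (ii) is therefore equivalent to the absolute continuity of the measure \eqref{eq:two} with respect to $\P_x\otimes K(x,\cdot)$.

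\smallskip

(iii) After Lemma \ref{lem:dom} and Proposition \ref{prop:H}, it remains to prove \eqref{eq:doob}. We have $0<h_z(x)<\infty$ for $K^\circ(x,\cdot)$-almost every $z$. Substituting \eqref{eq:density} in both sides of \eqref{eq:two} gives \eqref{eq:doob} for $T=t$ and a fixed $A\in\F^0_t$, for almost every $z$. Using countable generating algebras, we obtain one null set outside which \eqref{eq:doob} holds for all dyadic $t$ and all $A\in\F^0_t$.

Fix $z$ outside this set. Let $T$ be an $(\F^0_{t+})$-stopping time, $A\in\F^0_{T+}$ and $T_n=2^{-n}(\lfloor2^nT\rfloor+1)$. Since $A\cap\{T_n=t\}\in\F^0_t$, summing over $t$ gives \eqref{eq:doob} for $A$ and $T_n$. Put $u(s,y)=\E_y[h_z(X_s);I_s>\norm z,s<\zeta]$. The strong Markov property at $T$ yields
\[
h_z(x)\,\P^{\downarrow,z}_x(A,\ T_n<\zeta)=\E_x\big[u(T_n-T,X_T);\ A,\ I_T>\norm z,\ T<\zeta\big].
\]
By excessivity and scaling, $u(s,y)\uparrow h_z(y)$ as $s\downarrow0$ whenever $\norm y>\norm z$. Monotone convergence now gives \eqref{eq:doob}. Applying \eqref{eq:doob} at $T$ and at $T+t$ transfers the strong Markov property from $\P_x$ to $\P^{\downarrow,z}_x$, with the $h_z$-transformed semigroup on $\{0<h_z<\infty\}$. \hfill$\square$

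\section{Proof of Theorems \ref{thm:up} and \ref{thm:W}}\label{sec:up}

We approximate $g$ by a sequence of trials. A trial starts at a stopping time at which $X$ is at its running radial minimum, and it succeeds if the norm never afterwards drops by more than a prescribed factor. From the start of the successful trial, the path has exactly the conditioned law in \eqref{eq:up}. The factor may depend on the position, so we can make these laws follow either the upper or the lower limit in \eqref{eq:up}. Both choices lead to the post-minimum process, and so the two limits agree.

This is a stopping time form of the one-sided covering argument for Lebesgue's differentiation theorem. The idea of computing a Radon--Nikodym derivative as a limit of ratios of conditional expectations of small increments appears in Airault and F\"ollmer \cite{AF}.

Throughout the section $x\in\h$ is fixed. For $\varepsilon\ge0$, write
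\[
p_\varepsilon(z)=\P_z(I\ge\e^{-\varepsilon}\norm z),\qquad
\P^\varepsilon_z=\P_z(\,\cdot\mid I\ge\e^{-\varepsilon}\norm z),
\]
with $\P_z^\varepsilon=0$ if $p_\varepsilon(z)=0$. Let $\mathcal N$ be the Borel set of $z$ such that $p_\varepsilon(z)=0$ for some $\varepsilon>0$. For $z\notin\mathcal N$, the map $\varepsilon\mapsto\P^\varepsilon_z$ is right continuous in total variation on $(0,\infty)$.

\subsection{A covering by stopping times}

Let $C\subset\h$ be compact. Put $Y_t=(X_t,I_t)$ and $\Gamma=\{(z,\norm z):z\in C\}$. The process $Y$ is c\`adl\`ag in $\h_\partial\times[0,\infty)$, it is continuous wherever $X$ is, and $\Gamma$ is compact. The first lemma is a standard consequence of quasi-left continuity.

\begin{lemma}\label{lem:contact}
Let $R$ be a stopping time, and consider the stopping time $S=\inf\{t\ge R:Y_t\in\Gamma\}$. Then $Y_S\in\Gamma$ on $\{S<\infty\}$. Almost surely, $S<t$ for every $t>R$ such that $Y_{t-}\in\Gamma$ and $X_{t-}\ne X_t$.
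\end{lemma}

\begin{proof}
The first claim follows from right continuity. The stopping times
$U_j=\inf\{t\ge R:\operatorname{dist}(Y_t,\Gamma)<1/j\}$ increase to some $U\le S$. Almost surely on $\{U<\infty\}$, either $U_j=U$ eventually or, by quasi-left continuity, $X$ is continuous at $U$. In both cases $Y_U=\lim Y_{U_j}\in\Gamma$, so $U=S$. If $t>R$ and $Y_{t-}\in\Gamma$, then $U_j<t$ for all $j$. Hence $S\le t$, and $S=t$ forces $X$ to be continuous at $t$.
\end{proof}

Given a Borel function $\varepsilon:C\to[0,\infty)$, define stopping times by $R_0=0$ and, for $n\ge1$,
\[
S_n=\inf\{t\ge R_{n-1}:Y_t\in\Gamma\},\qquad
R_n=\inf\{t\ge S_n:\norm{X_t}<\e^{-\varepsilon(X_{S_n})}\norm{X_{S_n}}\}.
\]
The events $E_n=\{S_n<\infty,\ R_n=\infty\}$ are disjoint; on $E_n$ the $n$th trial succeeds. For bounded Borel $\Phi$, put $\phi_\varepsilon(z)=\E^{\varepsilon(z)}_z[\Phi]$. If $W$ is bounded and $\F_{S_n}$-measurable, then
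\begin{equation}\label{eq:trial}
\E_x[W\,\Phi(\tau_{S_n}X);\ E_n]=\E_x[W\phi_\varepsilon(X_{S_n});\ E_n].
\end{equation}
Indeed, by the strong Markov property both sides equal $\E_x[W\phi_\varepsilon(X_{S_n})p_{\varepsilon(X_{S_n})}(X_{S_n});S_n<\infty]$.

\begin{lemma}\label{lem:cover}
Suppose that $\inf_C\varepsilon>0$ or $\inf_Cp>0$. Almost surely on $\{X^*\in C\}$, there is an $n$ such that $E_n$ occurs and either $S_n<g$, or $S_n=g$ and $X^*=X_g$.
\end{lemma}

\begin{proof}
Work on $\{X^*\in C\}$. Call a time $t$ \emph{early} if $t<g$, or if $t=g$ and $X^*=X_g$. The time $R_0=0$ is early because $X_{0-}=X_0$.

Suppose that $R_{n-1}$ is early. If $X^*=X_g$, then $Y_g\in\Gamma$ and so $S_n\le g$. Otherwise $R_{n-1}<g$, $Y_{g-}\in\Gamma$ and $X_{g-}\ne X_g$, so $S_n<g$ by Lemma \ref{lem:contact}. In both cases $S_n$ is early.

Suppose in addition that $R_n<\infty$, and put $a=\e^{-\varepsilon(X_{S_n})}\norm{X_{S_n}}$. Then $I<a$. Since $\norm{X_{S_n}}=I_{S_n}$, we have $\norm{X_t}\ge a$ for $t<R_n$ and $\norm{X_{t-}}\ge a$ for $t\le R_n$. Hence $R_n$ is early.

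It remains to exclude that $R_n<\infty$ for all $n$. If $\varepsilon\ge\eta>0$, then $I_{R_n}\le\e^{-n\eta}\norm x$ whenever $R_n<\infty$, whereas $I=\norm{X^*}>0$. If $p\ge\eta>0$ on $C$, the strong Markov property gives $\P_x(R_n<\infty)\le(1-\eta)^n$.
\end{proof}

\subsection{Differentiation at the minimum}

\begin{proposition}\label{prop:key}
We have $K(x,\mathcal N)=0$, and assertions {\rm(a)} and {\rm(b)} of Theorem \ref{thm:W} hold. Let $\Phi$ be bounded and continuous on $\D$, and let $\phi$ be either one of the functions
\[
z\mapsto\limsup_{\varepsilon\downarrow0}\E^\varepsilon_z[\Phi],\qquad
z\mapsto\liminf_{\varepsilon\downarrow0}\E^\varepsilon_z[\Phi].
\]
Then, for all bounded Borel $\Psi$ and all Borel $B\subset\h$,
\begin{equation}\label{eq:key}
\E_x[\Psi(X^\downarrow)\Phi(X^\uparrow);\ X^*\in B]=\E_x[\Psi(X^\downarrow)\phi(X^*);\ X^*\in B].
\end{equation}
\end{proposition}

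\begin{proof}
\emph{Step 1: the set $\mathcal N$.} Let $C$ be a compact subset of $\{p_{1/j}=0\}$ and take $\varepsilon\equiv1/j$. Every $E_n$ is then null, so $K(x,C)=0$ by Lemma \ref{lem:cover}. Inner regularity and a union over $j$ give $K(x,\mathcal N)=0$.

\smallskip

\emph{Step 2: reduction.} The limits defining $\phi$ may be taken along the rationals, so $\phi$ is Borel. Let $Z$ be one of the processes
\[
Z_t=\one_{\{t\le N\}}\qquad\text{or}\qquad Z_t=\one_A\one_{\{s<t\le N\}},\quad A\in\F^0_s,\quad 0\le s<N<\infty .
\]
It is bounded, adapted and left continuous, and it vanishes on $(N,\infty]$. It suffices to prove
\begin{equation}\label{eq:keyZ}
\E_x[Z_g\,\Phi(X^\uparrow);\ X^*\in B]=\E_x[Z_g\,\phi(X^*);\ X^*\in B].
\end{equation}
Indeed, we can then let $N\to\infty$, and the events $A\cap\{s<g\}$ form a $\pi$-system that generates $\sigma(X^\downarrow)$ on $\{g<\infty\}$. As functions of $B$, both sides of \eqref{eq:keyZ} are finite signed measures, absolutely continuous with respect to $K(x,\cdot)$. So it is enough to cover $\h$, up to a $K(x,\cdot)$-null set, by countably many Borel sets, and to prove \eqref{eq:keyZ} when $B=C$ is a compact subset of one of them. Likewise, it is enough to prove (a) and (b) on the events $\{X^*\in C\}$.

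\smallskip

\emph{Step 3: points with $p>0$.} Let $C\subset\{p\ge1/j\}$ be compact and take $\varepsilon\equiv0$. On $C$ we have $\phi(z)=\E^0_z[\Phi]=\phi_\varepsilon(z)$. Let $A_n\in\F_{S_n}$ be the event that $S_n<\infty$, that $I_t>I_{S_n}$ for all $0\le t<S_n$, and that either $X_{S_n-}=X_{S_n}$ or $\norm{X_{S_n-}}>\norm{X_{S_n}}$. On $E_n$ we have $\norm{X_{S_n}}=I$, so $g\le S_n$. By \eqref{eq:g},
\[
A_n\cap E_n=E_n\cap\{g=S_n,\ X^*=X_g\}.
\]
By Lemma \ref{lem:cover}, the event $\{X^*\in C\}$ is almost surely the disjoint union of these events. This proves (a). On $A_n\cap E_n$ we have $X^\uparrow=\tau_{S_n}X$. Summing \eqref{eq:trial} over $n$, with $W=Z_{S_n}\one_{A_n}$, gives \eqref{eq:keyZ} for $B=C$.

\smallskip

\emph{Step 4: points with $p=0$.} For $z\in\{p=0\}\setminus\mathcal N$ and $k\ge1$, let $\varepsilon_k(z)$ be the first number, in a fixed enumeration of the rationals in $(0,1/k)$, such that
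\begin{equation}\label{eq:choice}
\big|\E^{\varepsilon_k(z)}_z[\Phi]-\phi(z)\big|<1/k .
\end{equation}
These functions are Borel. By Lusin's theorem, up to a $K(x,\cdot)$-null set, $\{p=0\}\setminus\mathcal N$ is a countable union of compact sets on each of which $\phi$ and all the $\varepsilon_k$ are continuous. Let $C$ be a compact subset of one of them. Then $\inf_C\varepsilon_k>0$ for every $k$.

Run the trials with the function $\varepsilon_k$. Put $\Sigma_k=S_n$ on $E_n$, and $\Sigma_k=\infty$ if no trial succeeds. Summing \eqref{eq:trial} over $n$ and using \eqref{eq:choice}, we get
\begin{equation}\label{eq:approx}
\Big|\E_x\big[Z_{\Sigma_k}\big(\Phi(\tau_{\Sigma_k}X)-\phi(X_{\Sigma_k})\big);\ \Sigma_k<\infty\big]\Big|\le1/k .
\end{equation}
Almost surely, for every $k$ with $\Sigma_k<\infty$,
\begin{equation}\label{eq:sandwich}
X_{\Sigma_k}\in C\qquad\text{and}\qquad I<I_{\Sigma_k}=\norm{X_{\Sigma_k}}\le\e^{1/k}I .
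\end{equation}
The strict inequality follows from $p=0$ on $C$ and the strong Markov property at the countably many times $S_n$. The last inequality holds because the trial succeeds.

Suppose that some subsequence of $(\Sigma_k)$ has a finite limit $s$. Along it $I_{\Sigma_k}\to I$. Hence $I_u=I$ for all $u>s$, and $I_s=I$ by right continuity. The strict inequality in \eqref{eq:sandwich} now shows that $\Sigma_k<s$ along the subsequence, and that $I_u>I$ for all $u<s$. Thus $X_{s-}=\lim X_{\Sigma_k}$ belongs to $C$ and has norm $I$. By \eqref{eq:g}, we conclude that
\[
g=s>0\qquad\text{and}\qquad X^*=X_{g-}\in C .
\]
It follows that $\Sigma_k\to\infty$ on $\{X^*\notin C\}$, an event that contains $\{g=\infty\}$. There the integrand in \eqref{eq:approx} is eventually zero. On $\{X^*\in C\}$, Lemma \ref{lem:cover} gives $\Sigma_k\le g<\infty$ for every $k$. Hence $\Sigma_k<g$, $\Sigma_k\to g$ and $X^*=X_{g-}$. This proves (b).

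On $\{X^*\in C\}$ we also have $Z_{\Sigma_k}\to Z_g$ by left continuity, and $\phi(X_{\Sigma_k})\to\phi(X^*)$ by continuity of $\phi$ on $C$. Finally, $\tau_{\Sigma_k}X\to X^\uparrow$ in $\D$. To see this, put $\delta_k=g-\Sigma_k$ and let $\ell_k$ be the time change that maps $[-1,0]$ linearly onto $[-1,\delta_k]$ and equals $t+\delta_k$ for $t\ge0$. It tends uniformly to the identity. The path $(\tau_{\Sigma_k}X)\circ\ell_k$ equals $X^\uparrow$ on $[0,\infty)$. On $[-1,0)$ its values lie in $\{X_u:\Sigma_k\le u<g\}$, so they tend uniformly to $X_{g-}=X^\uparrow_{0-}$. Dominated convergence in \eqref{eq:approx} gives \eqref{eq:keyZ} for $B=C$.
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:up}{\rm(i)}]
Measurability follows from the facts at the start of Section \ref{sec:down}. Let $Q(z,\cdot)$ be a regular conditional law of $X^\uparrow$ given $X^*=z$ under $\P_x$. Take $\Psi=1$ and $\Phi=\Phi_i$ in \eqref{eq:key}, with both choices of $\phi$. For $K(x,\cdot)$-almost every $z$, we obtain $z\notin\mathcal N$ and
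\[
\limsup_{\varepsilon\downarrow0}\E^\varepsilon_z[\Phi_i]=Q(z,\Phi_i)=\liminf_{\varepsilon\downarrow0}\E^\varepsilon_z[\Phi_i]\qquad\text{for all }i .
\]
Such a point $z$ lies in $\h^\uparrow$, and $\P^\uparrow_z=Q(z,\cdot)$.

The image of $\P^{\uparrow,r}_z$ under $\sigma_c$ is $\P^{\uparrow,cr}_{cz}$. Since $\sigma_c$ is continuous, $\h^\uparrow$ is a cone and $\sigma_c$ maps $\P^\uparrow_z$ to $\P^\uparrow_{cz}$. Taking $r=\norm z/c$, letting $c\downarrow1$ and using the joint continuity of $(c,w)\mapsto\sigma_cw$, we obtain \eqref{eq:radial}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:W}]
We now know that $\phi(z)=\E^\uparrow_z[\Phi]$ for almost every $z$ in \eqref{eq:key}. Together with Theorem \ref{thm:down}(i), this gives \eqref{eq:W} for continuous $\Phi$, and hence for all bounded Borel $\Phi$. Assertions (a) and (b) are in Proposition \ref{prop:key}.

For (c), let $C$ run through a sequence of compact sets that covers $\h$, let $R$ run through the positive rationals, and define $S$ as in Lemma \ref{lem:contact}. Since $p\equiv0$, almost surely $I<I_S$ for each of these times $S$ that is finite. Suppose that $\norm{X_{t-}}\wedge\norm{X_t}=I$ for some $t>g$. Choose $R\in(g,t)$, and choose $C$ so that $Y_t\in\Gamma$ or $Y_{t-}\in\Gamma$. By Lemma \ref{lem:contact}, $g<S\le t$. Hence $I_S=I$, a contradiction.
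\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}{\rm(ii)}]
The path properties follow from \eqref{eq:W}. The Markov property is essentially that of Millar \cite{Millar}; we give a proof because we split at the first time of the minimum.

Fix $t>0$ and let $q=nt$ for an integer $n\ge0$. Let $g_q$ and $X^*_q$ be the values of $g$ and $X^*$ for the path stopped at $q$. Put $V=g_q+t$ if $q-t<g_q\le q$, and $V=\infty$ otherwise. Then $V>q$ and $V$ is $\F_q$-measurable, so $V$ is a stopping time. Moreover,
\[
\{q-t<g\le q\}=\{V<\infty,\ I_V=I_q\}\cap\{I\circ\tau_V\ge I_q\}.
\]
On this event $V=g+t$, $X^*=X^*_q$ and $\norm{X^*}=I_q$, and $(X^\uparrow_s,s\le t)$ coincides with an $\F_V$-measurable path. By the strong Markov property, given $\F_V$ and this event, the law of $\tau_tX^\uparrow=\tau_VX$ is $\P^{\uparrow,I_q}_{X_V}$. Summing over $n$, we see that the law of $\tau_tX^\uparrow$ given $X^*$ and $(X^\uparrow_s,s\le t)$ is $\P^{\uparrow,r}_y$, with $r=\norm{X^*}$ and $y=X^\uparrow_t$.

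By \eqref{eq:W} and countable generation, the claim holds for all rational $t>0$, for $z$ outside one null set. For any other $t>0$, apply it at a rational $s\in(0,t)$ and use the Markov property of the family $\P^{\uparrow,\norm z}$ at time $t-s$.
\end{proof}

\section{Strictly stable L\'evy processes}\label{sec:stable}

Let $X$ be a strictly $\alpha$-stable L\'evy process in $\R^d$, with $d\ge2$ and $0<\alpha<2$, such that the law of $X_1$ is not carried by an affine hyperplane. We assume no symmetry. It is classical that $X_t$ has a density, that $\norm{X_t}\to\infty$ and that points are polar; see \cite{Sato}. Thus Assumption \ref{ass} and (R) hold on $\h=\R^d\setminus\{0\}$, and $g<\infty$ almost surely. All three theorems apply, including the Doob transform \eqref{eq:doob}. In \cite{KMR} the hypotheses are verified in the isotropic case.

Here the alternative in Theorem \ref{thm:W} is explicit. With $\P_0$ the law of the L\'evy process issued from the origin, put
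\[
\Lambda=\{z\in\h:\P_0(\langle z,X_1\rangle\ge0)=1\}.
\]
If $z\in\Lambda$, then $\langle z,X\rangle$ is nondecreasing, so $p(z)=1$ and $\P^\uparrow_z=\P_z$. If $z\notin\Lambda$, then as $t\downarrow0$,
\[
\P_z(\norm{X_t}<\norm z)=\P_0\big(2\langle z,X_1\rangle+t^{1/\alpha}\norm{X_1}^2<0\big)\longrightarrow\P_0(\langle z,X_1\rangle<0)>0,
\]
and Blumenthal's zero--one law gives $p(z)=0$. So a point of closest reach outside $\Lambda$ is approached continuously, while from a point of closest reach in $\Lambda$ the path continues as the unconditioned process.

Both cases can occur for the same process. Take $d=2$, $\alpha<1$ and two independent stable subordinators as coordinates, so that $\Lambda$ is the closed positive quadrant without the origin. Start at $x=(-1,-1)$. With positive probability the path moves very little, apart from two jumps close to $(1.1,0)$ and $(0,1.1)$, until the second of these has occurred. It then reaches $X^*\in\Lambda$ by a jump. With positive probability it instead stays near $x$ until a jump close to $(10,0)$, and then $X^*\notin\Lambda$. Hypotheses (3) and (4) of \cite{KMR} both fail for this process.

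For an isotropic ssMp with $\P_x(g<\infty)>0$, stable or not, $\h^\uparrow$ is a nonempty cone invariant under orthogonal maps, and so equals $\R^d\setminus\{0\}$. Composing the dilations in \eqref{eq:radial} with rotations tending to the identity shows that $\P^{\uparrow,\norm z}_y\to\P^\uparrow_z$ for every $z$, as $y\to z$ with $\norm y>\norm z$.

\section{Two planar counterexamples}\label{sec:counter}

\subsection{A pre-minimum process that is not a Doob transform}

Let $\xi_t=\xi_0-t+2N_t$, where $N$ is a Poisson process of rate one. Independently, let $\Theta$ be resampled uniformly on $\mathbb S^1$ at rate one. Let $X$ be the Lamperti--Kiu transform with $\alpha=1$. It moves towards the origin at unit speed. At rate $1/\norm X$ it is multiplied by $\e^2$, and at the same rate its direction is resampled. The ordinate is downward regular and drifts to $+\infty$, and the modulator is independent of it, reversible and positive recurrent. Hence Assumption \ref{ass} and hypotheses (1)--(4) of \cite{KMR} hold.

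Take $\norm x=1$. With positive probability, the only jump before time $1/2$ is one resampling, the next jump is radial, and the path never afterwards returns to the radius from which that radial jump occurred. On this event $g>1/2$ and $\arg X_{1/2}=\arg X^*\ne\arg x$. By Theorem \ref{thm:down}(i),
\[
\P^{\downarrow,z}_x(\arg X_{1/2}=\arg z,\ 1/2<\zeta)>0
\]
for a set of points $z$, with $\arg z\ne\arg x$, of positive $K(x,\cdot)$-measure. But $\P_x(\arg X_{1/2}=\arg z)=0$ for each such $z$. So \eqref{eq:doob} fails for every choice of $h_z$, although Theorem \ref{thm:W} applies. In particular, hypotheses (6) and (8) cannot both be removed if the pre-minimum process is required to be a Doob transform. In this example $X_g=\e^2X^*$, which shows why paths must be allowed to jump at time zero.

\subsection{An exceptional direction}

Let $\h$ be the open upper half-plane and $\alpha=1$. Let $X$ move to the right at unit speed, and jump from $y$ to $c(\arg y)\,y$ at rate $1/\norm y$. To define $c$, put
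\[
z=(-1,1),\qquad J=\bigcup_{n\ge1}\big(4^{-n}/2,\ 4^{-n}\big].
\]
Let $c=2$ in the directions of the points $z+(s,0)$, $s\in J$, and $c=3$ in all other directions. The jump rate is bounded along each path, and Assumption \ref{ass} holds.

Under $\P_z$, the second coordinate is at least $2$ after the first jump. So for $1<r<\sqrt2$, the event $\{I\ge r\}$ says that the first jump occurs by time $\delta=1-\sqrt{r^2-1}$. It has positive probability. The time of the first jump has a density that is continuous and positive at zero. The conditional probability that this jump has factor $2$ is therefore $\mathrm{Leb}(J\cap(0,\delta])/\delta+o(1)$. This tends to $2/3$ along $\delta=4^{-n}$ and to $1/3$ along $\delta=4^{-n}/2$.

Fix $t>0$. Given that the first factor is $2$, the probability of no further jump by time $t$ has a positive limit as $\delta\downarrow0$. Hence the conditional probability that the second coordinate of $X_t$ equals $2$ does not converge. That coordinate is an integer, and $X_t$ lies in a fixed compact set when it equals $2$. So the conditional law of $X_t$ has no weak limit for any $t>0$. Weak convergence in $\D$ would give such a limit for all but countably many $t$, and therefore $z\notin\h^\uparrow$. Thus the exceptional set in Theorem \ref{thm:up} cannot be removed, even among points at which all the conditionings are well defined.

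\end{document}
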